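\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\one}{\mathrm{e}}
\newcommand{\e}{\varepsilon}
\newcommand{\tl}{\tilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A contraction proof for the M/Ph/n+M diffusion]
{A contraction proof of the steady-state approximation for the M/Ph/n+M diffusion}
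\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Jin, Pang, Xu and Xu bounds by $C\eta^{1/2}$ the Wasserstein-1 distance between the invariant measure of the limiting diffusion of the $M/Ph/n+M$ queue and that of its Euler--Maruyama scheme with step size $\eta$. We give a short, self-contained proof. In suitable coordinates, both matrices of the piecewise linear drift are finite-state Markov generators acting on functions modulo constants. Hence there is a norm in which every Euler step is a strict contraction, and the theorem follows by running the diffusion and the scheme with the same Brownian motion. Stein's equation, elliptic regularity and Foster--Lyapunov theory are not needed. The argument also improves the bound to the sharp order $C\eta$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In the Halfin--Whitt regime, a many-server queue with phase-type service and abandonment is approximated by a multidimensional diffusion with piecewise linear drift \cite{DHT}, and the approximation remains valid in steady state \cite{DDG,BD}. No general formula is known for the invariant measure of this diffusion. Jin, Pang, Xu and Xu \cite{JPXX} proposed to sample from it with the Euler--Maruyama (EM) scheme, and their main theorem bounds the resulting error.

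Their proof draws on three substantial inputs: the Lyapunov function of Dieker and Gao \cite{DG}, the ergodic theory of Markov chains with petite sets, and Gurvich's regularity estimates for Stein's equation \cite{Gur}. The purpose of this paper is to replace all three by one property of the drift, namely that it is contractive in a suitable norm. This property comes from a matrix identity that can be checked in two lines.

\subsection{Summary of results and contributions}

Let $p\in\R^d$ be a probability vector, let $v_1,\dots,v_d>0$, and let $P$ be a substochastic $d\times d$ matrix with zero diagonal and with $I-P$ invertible. Write $\one=(1,\dots,1)'$ and
\[
R=(I-P')\diag(v),\qquad \gamma=R^{-1}p,
\]
where the mean service time $\one'\gamma$ is normalized to $1$. For $\alpha>0$ and $\beta\in\R$, the diffusion is
\begin{equation}\label{e:SDE}
\dif X_t=g(X_t)\,\dif t+\sigma\,\dif B_t,\qquad
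g(x)=-\beta p-Rx+(R-\alpha I)p\,(\one'x)^+,
\end{equation}
with $B$ a standard Brownian motion in $\R^d$. As in \cite{JPXX}, the covariance
\[
\sigma\sigma'=\diag(p)+\sum_{k=1}^d\gamma_kv_kH^{(k)}+(I-P')\diag(v)\diag(\gamma)(I-P),
\]
where $H^{(k)}_{ij}=P_{ki}(\delta_{ij}-P_{kj})$, is assumed to be positive definite. The relation $R\gamma=p$ says that $p_i+\sum_k\gamma_kv_kP_{ki}=\gamma_iv_i$, which gives $(\sigma\sigma')_{ii}=2\gamma_iv_i$. Therefore
\begin{equation}\label{e:gamma}
\gamma_i>0,\qquad i=1,\dots,d.
\end{equation}
From here on we use only \eqref{e:gamma} and the invertibility of $\sigma$.

Given independent standard Gaussian vectors $\xi_1,\xi_2,\dots$, independent of $\tl X^\eta_0$, the EM scheme is
\begin{equation}\label{e:EM}
\tl X^\eta_{k+1}=\tl X^\eta_k+\eta\,g(\tl X^\eta_k)+\sqrt\eta\,\sigma\xi_{k+1}.
\end{equation}
Throughout the paper $\eta_0$ is fixed and
\begin{equation}\label{e:eta}
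0<\eta\le\eta_0<1/\max\{\alpha,v_1,\dots,v_d\}.
\end{equation}

\begin{theorem}\label{t:main}
The diffusion \eqref{e:SDE} and the scheme \eqref{e:EM} have unique invariant probability measures $\mu$ and $\tl\mu_\eta$. The scheme is exponentially ergodic, both in the Wasserstein-1 distance $d_W$ and in total variation. In addition:

(i) For a constant $C$ independent of $\eta$,
\[
d_W(\mu,\tl\mu_\eta)\le C\eta .
\]

(ii) Fix an initial law with finite first moment. There is a constant $K$ such that
\[
d_W(\Law(\tl X^\eta_N),\mu)\le\delta
\]
whenever $0<\delta\le\frac12$, $\eta\le\delta/K$ and $N\ge K\eta^{-1}\log\delta^{-1}$. In particular, for small $\delta$ one may take $\eta=\delta^2$ and $N=O(\delta^{-2}\log\delta^{-1})$, or $\eta=\delta/K$ and $N=O(\delta^{-1}\log\delta^{-1})$.
\end{theorem}

This contains \cite[Theorem 1.1]{JPXX}, which has $C\eta^{1/2}$ in (i) and $\eta=\delta^2$ in (ii). Smallness of $\eta$ is implicit in that statement and is used in its proof. The bound $C\eta^{1/2}$ follows at once from the contraction, in Step 1 of Section \ref{s:proof}. At $\eta=\delta^2$, however, it gives only the accuracy $C\delta$. We go on to the order $\eta$ so as to obtain (ii) exactly as stated. The central limit theorems and moderate deviation principles of \cite{JPXX} are separate results and are not considered here.

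\begin{remark}
The order in (i) is sharp, and some restriction on $\eta$ is necessary. Take $d=1$ and $\alpha=v_1=1$, so that $g(x)=-\beta-x$ and $\sigma^2=2$. For $\eta\ge2$ the scheme has no invariant probability measure. For $\eta<2$, the measures $\mu$ and $\tl\mu_\eta$ are Gaussian with mean $-\beta$ and variances $1$ and $(1-\eta/2)^{-1}$. Testing against $|x+\beta|$ gives $d_W(\mu,\tl\mu_\eta)\ge\sqrt{2/\pi}\,\eta/4$.
\end{remark}

\subsection{Related works}

Three lines of work bear on the proof.

{\it (a) Stability of the limiting diffusion.}
Dieker and Gao \cite{DG} proved that \eqref{e:SDE} is exponentially ergodic. They construct a nonquadratic Lyapunov function, using a criterion from control theory and an identity for Chebyshev polynomials, and they show that a quadratic one need not exist. Arapostathis, Pang and Sandri\'c \cite{APS} study Wasserstein ergodicity, with applications to piecewise Ornstein--Uhlenbeck processes, and obtain exponential rates under a uniform dissipativity assumption. By the negative result of \cite{DG}, dissipativity for a quadratic form cannot hold for all parameters in \eqref{e:SDE}. The norm constructed below is polyhedral, and it exists for all parameters.

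{\it (b) Long-time error of EM schemes.}
The closest works are \cite{JPXX} and its later version \cite{JPXX2}, both based on Stein's method. In \cite{JPXX2} the Lipschitz estimate for the Hessian of the Stein solution is replaced by a H\"older estimate, and the rate becomes $\eta^{(1-\varsigma)/2}$ for small $\varsigma>0$. There are also general methods for turning finite-time errors into long-time errors, for example \cite{SS,DE,ABK,LWY}. They take ergodicity or contraction as a hypothesis, so for \eqref{e:SDE} they still need an input such as \cite{DG}.

Once contraction is available, our coupling is the one familiar from strongly log-concave sampling \cite{DM}. Separating the local error into its conditional mean and a martingale difference is Milstein's idea; see \cite[Chapter 1]{MT}. Subtracting a linear process driven by the same forcing is a standard device for equations with additive noise. Our use of convexity at the kink of $g$ is an elementary counterpart of computing a mean local time from Tanaka's formula. Invariant measures are obtained by Letac's backward iteration, as presented in \cite{DF}.

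{\it (c) Products of stochastic matrices.}
Contraction of the oscillation by products of stochastic matrices is classical \cite{Sen}. It is the basic tool for consensus algorithms, which may likewise have no quadratic Lyapunov function \cite{OT}. Passing from contraction of long products to a norm contracted by each factor is due to Rota and Strang \cite{RS}. The pair $(q,G)$ in Section \ref{s:norm} is the time reversal of the phase-type representation; cf.\ \cite{Ram}. What appears to be new is Lemma \ref{l:lift}, which makes these tools applicable to both regimes of \eqref{e:SDE} at once, together with its consequences for this model.

\subsection{Organization of the paper}

Section \ref{s:norm} constructs the norm, and Section \ref{s:proof} deduces Theorem \ref{t:main}. The routine passage from contraction to ergodicity is written out in Appendix \ref{a:erg}.

\subsection{Notations}

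A prime denotes transposition, $|\cdot|$ is the Euclidean norm, $y^\pm=\max\{\pm y,0\}$, and $\Law(U)$ is the law of $U$. For a vector $u$ we put $\osc(u)=\max_iu_i-\min_iu_i$. A \emph{Markov generator} is a square matrix with nonnegative off-diagonal entries and zero row sums. A state $j$ is \emph{reachable} from $i$ if $i=j$ or if a path of positive off-diagonal entries leads from $i$ to $j$.

The distances $d_W(\nu_1,\nu_2)$ and $\|\nu_1-\nu_2\|_{\rm TV}$ are the suprema of $\nu_1(h)-\nu_2(h)$ over $1$-Lipschitz $h$ and over measurable $h$ with $|h|\le1$, respectively. In particular $d_W(\Law(U),\Law(V))\le\E|U-V|$. Constants $C$ may change between occurrences, and depend only on $\eta_0$ and the coefficients of \eqref{e:SDE}.

\section{Markov generators and a contracting norm}\label{s:norm}

The difference quotients of $y\mapsto y^+$ lie in $[0,1]$. So for any $x,y\in\R^d$ there is $\theta\in[0,1]$ such that
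\begin{equation}\label{e:A}
g(x)-g(y)=A_\theta(x-y),\qquad A_\theta=-R+\theta(R-\alpha I)p\,\one'.
\end{equation}

\begin{proposition}\label{p:norm}
There are a norm $\|\cdot\|$ on $\R^d$ and a constant $c\in(0,1/\eta_0)$ such that
\[
\|(I+\eta A_\theta)z\|\le(1-c\eta)\|z\|
\qquad\text{for all } z\in\R^d,\ \theta\in[0,1],\ \eta\in(0,\eta_0].
\]
\end{proposition}

To prove it we add one coordinate. Let $\Gamma=\diag(\gamma)$, and consider the $d\times(d+1)$ matrix
\[
\Pi=\begin{pmatrix}-p&R\Gamma\end{pmatrix},
\]
with columns indexed by $0,1,\dots,d$. Since $R\Gamma$ is invertible and $R\Gamma\one=p$, the map $\Pi$ is onto and its kernel consists of the constant vectors.

\begin{lemma}\label{l:lift}
There are Markov generators $Q_0,Q_1$ on $\{0,1,\dots,d\}$ with
\begin{equation}\label{e:lift}
\Pi Q_0=A_0\Pi,\qquad \Pi Q_1=A_1\Pi .
\end{equation}
Each of them has a state that is reachable from every state.
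\end{lemma}

\begin{proof}
Put $G=-\Gamma^{-1}R\Gamma$, $b=\Gamma^{-1}p$ and $q'=\one'R\Gamma$. The off-diagonal entries of $G$ and the entries of $b$ are nonnegative. So are the entries of $q$, because $P$ is substochastic. Also $G\one=-b$ and $q'\one=1$. Hence
\[
Q_0=\begin{pmatrix}0&0\\ b&G\end{pmatrix},\qquad
Q_1=\begin{pmatrix}-\alpha&\alpha q'\\ 0&G+bq'\end{pmatrix}
=Q_0+\begin{pmatrix}\alpha\\ b\end{pmatrix}\begin{pmatrix}-1&q'\end{pmatrix}
\]
are Markov generators. The identities \eqref{e:lift} follow from
\[
\Pi Q_0=\begin{pmatrix}Rp&-R^2\Gamma\end{pmatrix}=-R\Pi,\qquad
\Pi\begin{pmatrix}\alpha\\ b\end{pmatrix}=(R-\alpha I)p,\qquad
\begin{pmatrix}-1&q'\end{pmatrix}=\one'\Pi .
\]

Let $J$ be the set of states from which $0$ is not reachable under $Q_0$. The rows of $G$ indexed by $J$ are supported in $J$ and have zero sums. If $J$ were nonempty they would be linearly dependent, but $G$ is invertible. Thus every state leads to $0$ under $Q_0$.

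For $Q_1$, choose $j$ with $q_j>0$. It is reachable from $0$ because $\alpha>0$. From any other state, follow a $Q_0$-path to $0$ and omit its last jump. What remains is a $Q_1$-path ending at a state $i$ with $b_i>0$. Either $i=j$, or $(Q_1)_{ij}\ge b_iq_j>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:norm}]
Since $G_{ii}=-v_i$, condition \eqref{e:eta} makes $M_0=I+\eta_0Q_0$ and $M_1=I+\eta_0Q_1$ stochastic matrices with positive diagonals. Let $\mathcal M_k$ be the finite set of products of $k$ factors from $\{M_0,M_1\}$, with $\mathcal M_0=\{I\}$.

Every $M\in\mathcal M_{2d}$ has a strictly positive column. Indeed, one of the two factors occurs at least $d$ times. For that factor, Lemma \ref{l:lift} gives a state $j$ reachable from every state in at most $d$ jumps. Make these jumps at occurrences of that factor, and stay put at all other steps. This shows that $M_{ij}>0$ for all $i$.

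Let $\kappa\in(0,1)$ be a lower bound for the entries of these finitely many columns. Each number $(Mu)_i-\kappa u_j$ lies between $(1-\kappa)\min u$ and $(1-\kappa)\max u$. So the seminorms $\omega_k(u)=\max_{M\in\mathcal M_k}\osc(Mu)$ on $\R^{d+1}$ satisfy $\omega_{2d}\le(1-\kappa)\osc$. They also satisfy $\omega_k\le\omega_0=\osc$, as all the products are stochastic. Define
\[
\|\Pi u\|=\omega_0(u)+\omega_1(u)+\dots+\omega_{2d-1}(u).
\]
The right side is a seminorm lying between $\osc(u)$ and $2d\osc(u)$. It therefore vanishes exactly on $\ker\Pi$, and defines a norm on $\R^d$.

For $\theta\in\{0,1\}$ we have $(I+\eta_0A_\theta)\Pi u=\Pi M_\theta u$ by \eqref{e:lift}, and $\omega_k(M_\theta u)\le\omega_{k+1}(u)$. Thus
\[
\|(I+\eta_0A_\theta)\Pi u\|\le\|\Pi u\|-\omega_0(u)+\omega_{2d}(u)
\le\|\Pi u\|-\kappa\osc(u)\le\Big(1-\frac{\kappa}{2d}\Big)\|\Pi u\|.
\]
For general $\theta$ and $\eta$, the matrix $I+\eta A_\theta$ is a convex combination of $I$, $I+\eta_0A_0$ and $I+\eta_0A_1$, in which the last two have total weight $\eta/\eta_0$. The proposition follows with $c=\kappa/(2d\eta_0)$.
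\end{proof}

From now on $\|\cdot\|$ and $c$ are those of Proposition \ref{p:norm}, and $\rho=1-c\eta\in(0,1)$. We use freely that $\|\cdot\|$ and $|\cdot|$ are equivalent, with constants independent of $\eta$.

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

The opening assertions of the theorem are made precise by the next proposition, which is derived from Proposition \ref{p:norm} in Appendix \ref{a:erg}.

\begin{proposition}\label{p:erg}
The diffusion and the scheme have unique invariant probability measures $\mu$ and $\tl\mu_\eta$, and both have finite second moments. If $\nu=\Law(\tl X^\eta_0)$ has finite first moment, then for all $k\ge0$,
\begin{align*}
d_W(\Law(\tl X^\eta_k),\tl\mu_\eta)&\le Ce^{-ck\eta}\,d_W(\nu,\tl\mu_\eta),\\
\|\Law(\tl X^\eta_{k+1})-\tl\mu_\eta\|_{\rm TV}&\le C\eta^{-1/2}e^{-ck\eta}\,d_W(\nu,\tl\mu_\eta).
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
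Take $X_0$, $\tl X^\eta_0$ and $B$ independent, with $X_0\sim\mu$ and $\E|\tl X^\eta_0|<\infty$. Then $X$ is stationary. Let $\F_t$ be generated by $X_0$ and $(B_s)_{s\le t}$, and run the scheme with $\sqrt\eta\,\xi_{k+1}=B_{(k+1)\eta}-B_{k\eta}$. By \eqref{e:A}, the error $\Delta_k=X_{k\eta}-\tl X^\eta_k$ satisfies
\begin{equation}\label{e:rec}
\Delta_{k+1}=(I+\eta A_{\theta_k})\Delta_k+\e_k,\qquad
\e_k=\int_{k\eta}^{(k+1)\eta}[g(X_t)-g(X_{k\eta})]\,\dif t,
\end{equation}
for some random $\theta_k\in[0,1]$.

\smallskip
{\it Step 1: the order $\eta^{1/2}$.}
For $0\le t-s\le\eta$, stationarity gives
\[
\E|X_t-X_s|^2\le2\eta^2\mu(|g|^2)+2\eta\tr(\sigma\sigma')\le C\eta .
\]
Since $g$ is Lipschitz, it follows that
\begin{equation}\label{e:var}
\E|\e_k|^2\le C\eta^3 .
\end{equation}
By Proposition \ref{p:norm}, $\E\|\Delta_{k+1}\|\le\rho\,\E\|\Delta_k\|+C\eta^{3/2}$. Taking $\tl X^\eta_0\sim\tl\mu_\eta$ and letting $k\to\infty$, we obtain $d_W(\mu,\tl\mu_\eta)\le C\eta^{3/2}/(1-\rho)\le C\eta^{1/2}$. This is the bound of \cite{JPXX}.

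\smallskip
{\it Step 2: the order $\eta$.}
We claim that the conditional mean $m_k=\E[\e_k\mid\F_{k\eta}]$ satisfies
\begin{equation}\label{e:mean}
\E|m_k|\le C\eta^2 .
\end{equation}
For $0\le t-s\le\eta$, put
\[
D=\E[X_t-X_s\mid\F_s],\qquad Y=\E[(\one'X_t)^+-(\one'X_s)^+\mid\F_s].
\]
By \eqref{e:SDE}, $\E|D|\le\eta\,\mu(|g|)$. Jensen's inequality gives
\[
Y\ge(\one'X_s+\one'D)^+-(\one'X_s)^+\ge-|\one'D|,
\]
and stationarity gives $\E Y=0$. Hence $\E|Y|=2\E Y^-\le C\eta$. Since
\[
\E[g(X_t)-g(X_s)\mid\F_s]=-RD+(R-\alpha I)p\,Y,
\]
taking $s=k\eta$ and integrating in $t$ proves \eqref{e:mean}.

Now let $S_k=\sum_{j=0}^{k-1}\rho^{k-1-j}\e_j$, so that $S_0=0$ and $S_{k+1}=\rho S_k+\e_k$. The martingale differences $\e_j-m_j$ are orthogonal in $L^2$, and $\E|\e_j-m_j|^2\le\E|\e_j|^2$. Therefore \eqref{e:var} and \eqref{e:mean} yield
\[
\E|S_k|\le\frac{C\eta^2}{1-\rho}+\Big(\frac{C\eta^3}{1-\rho^2}\Big)^{1/2}\le C\eta .
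\]
Subtracting $S_{k+1}$ from \eqref{e:rec} removes $\e_k$:
\[
\Delta_{k+1}-S_{k+1}=(I+\eta A_{\theta_k})(\Delta_k-S_k)+\eta(A_{\theta_k}+cI)S_k .
\]
Thus $\E\|\Delta_{k+1}-S_{k+1}\|\le\rho\,\E\|\Delta_k-S_k\|+C\eta^2$. Iterating, and then adding $S_N$ back, we find
\begin{equation}\label{e:final}
d_W(\Law(\tl X^\eta_N),\mu)\le\E|\Delta_N|\le C\eta+C(1+\E|\tl X^\eta_0|)\,e^{-cN\eta}.
\end{equation}

\smallskip
{\it Step 3: conclusion.}
For (i), take $\tl X^\eta_0\sim\tl\mu_\eta$ in \eqref{e:final} and let $N\to\infty$. Under the conditions of (ii), the right side of \eqref{e:final} is at most
\[
C\delta/K+C(1+\E|\tl X^\eta_0|)\,\delta^{cK}.
\]
For $K$ large enough, this is at most $\delta$ for every $\delta\in(0,\frac12]$.
\end{proof}

\begin{remark}
Braverman and Dai \cite{BD} show that the stationary law of the diffusion-scaled $M/Ph/n+M$ queue is within $O(n^{-1/2})$ of $\mu$ in $d_W$. By Theorem \ref{t:main}(ii), the scheme approximates that law to the same order in $O(\sqrt n\log n)$ steps. The corresponding count in \cite{JPXX} is $O(n\log n)$.
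\end{remark}

\appendix

\section{Proof of Proposition \ref{p:erg}}\label{a:erg}

{\it Contracting random maps.}
Let $\Phi_1,\Phi_2,\dots$ be i.i.d.\ random maps of $\R^d$ that are $r$-Lipschitz for $\|\cdot\|$, with a constant $r<1$, and suppose $\E|\Phi_1(0)|^2<\infty$. Put $Z_k=\Phi_1\circ\dots\circ\Phi_k(0)$. Then $\|Z_{k+1}-Z_k\|\le r^k\|\Phi_{k+1}(0)\|$, so $Z_k$ converges in $L^2$ to some $Z$. We have $Z=\Phi_1(Z^*)$, where $Z^*$ is the same limit formed from $\Phi_2,\Phi_3,\dots$. Hence $\Law(Z)$ is invariant for the chain $U_k=\Phi_k(U_{k-1})$.

For any $U_0$ independent of the maps, $U_k$ has the law of $\Phi_1\circ\dots\circ\Phi_k(U_0)$, which is within $r^k\|U_0\|$ of $Z_k$. So $U_k$ converges in law to $Z$, and there is no other invariant probability measure.

\smallskip
{\it The scheme.}
By \eqref{e:A} and Proposition \ref{p:norm}, the above applies to $\Phi_k(x)=x+\eta g(x)+\sqrt\eta\,\sigma\xi_k$ with $r=\rho$. This gives $\tl\mu_\eta$. If $h$ is $1$-Lipschitz, then $x\mapsto\E h(\Phi_k\circ\dots\circ\Phi_1(x))$ is $C\rho^k$-Lipschitz. Integrating it against $\nu-\tl\mu_\eta$ proves the first estimate.

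By Pinsker's inequality, two Gaussian laws with covariance $\eta\sigma\sigma'$ and means $a_1,a_2$ are at total variation distance at most $\eta^{-1/2}|\sigma^{-1}(a_1-a_2)|$. So if $|h|\le1$, the function $x\mapsto\E h(\Phi_1(x))$ is $C\eta^{-1/2}$-Lipschitz. Integrating it against $\Law(\tl X^\eta_k)-\tl\mu_\eta$ and using the first estimate proves the second.

\smallskip
{\it The diffusion.}
Since $g$ is Lipschitz and the noise is additive, \eqref{e:SDE} can be solved path by path for all initial points at once. Write $X^x$ for the solution started at $x$. Gronwall's inequality gives $\E|X^0_1|^2<\infty$. The difference $z_t=X^x_t-X^y_t$ is continuously differentiable, with $\dot z_t=A_{\theta_t}z_t$ for some $\theta_t\in[0,1]$. By Proposition \ref{p:norm},
\[
\|z_{t+s}\|\le(1-cs)\|z_t\|+o(s)\qquad\text{as } s\downarrow0 .
\]
The continuous function $e^{ct}\|z_t\|$ thus has nonpositive upper right derivative, and is nonincreasing. The solution maps over successive unit time intervals are therefore i.i.d.\ and $e^{-c}$-Lipschitz. So the chain $(X_k)_{k=0,1,\dots}$ has a unique invariant probability measure $\mu$, and $\mu$ has finite second moment. The transition kernels of $X$ commute, so if $X_0\sim\mu$, then $\Law(X_t)$ is again invariant for this chain. Hence $\Law(X_t)=\mu$ for all $t\ge0$. \qed

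\end{document}
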